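\documentclass[runningheads,envcountsame,envcountsect]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Dbi}{D^{\mathrm{bi}}}
\newcommand{\term}[1]{\emph{\textbf{#1}}}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}

\begin{document}

\title{Kantorovich Norms and the Cotype Dichotomy for Invariant Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Cotype Dichotomy for Invariant Metrics}
\institute{}
\maketitle

\begin{abstract}
Every $n$-point metric space embeds into Hilbert space with distortion
$O(\log n)$. Mendel and Naor showed that any host space which does not contain
all finite metric spaces almost isometrically incurs distortion of order at
least $(\log n)^\alpha$, for some $\alpha>0$ depending on the host. Their
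\emph{metric cotype dichotomy problem} asks whether $\alpha$ can be chosen
independently of the host, or even equal to~$1$. The lower bound is witnessed by
finite abelian groups, and abelian groups already force logarithmic distortion
in Hilbert space and in~$L_1$. We answer the problem in the negative for the
class of all finite groups with bi-invariant metrics. For all $q>2$ and
$\theta>2/q$, we construct one Banach space of cotype~$q$ into which every such
group of order~$n$ embeds with distortion $O((\log n)^\theta)$, whatever its
aspect ratio. We also show that every bi-invariant metric is within distortion
$O((\log n)^{5/q})$ of one that satisfies a Markov type inequality with
exponent~$q$. Both exponents are optimal up to absolute constant factors. We do
not settle the problem for arbitrary finite metric spaces.
\end{abstract}

\section{Introduction}

Finite metric spaces are commonly studied by embedding them into a fixed
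\emph{host} space with better geometry. Some hosts, such as $\ell_\infty$, are
\emph{universal}: they contain all finite metric spaces with negligible
distortion, and for that very reason impose no geometry at all. Hilbert space is
not universal. By Bourgain's theorem~\cite{Bou85} it contains every $n$-point
metric space with distortion $O(\log n)$, and this order is
attained~\cite{LLR95}.

It is natural to ask whether another non-universal host does substantially
better. Mendel and Naor~\cite{MN08} used their theory of metric cotype to prove
that every non-universal host incurs distortion of order at least
$(\log n)^\alpha$, where $\alpha>0$ depends on the host. Whether the exponent
can be made independent of the host, and whether it can be taken to be~$1$, is
known as the \emph{metric cotype dichotomy problem}; see
\cite[Question~5]{MN11}, \cite[Question~3]{Nao12} and
\cite[Question~10]{Nao18}. Hosts that contain all snowflaked metrics are
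candidates for a negative answer~\cite{ANN18}. However, they directly give only
bounds in terms of the \emph{aspect ratio}, the ratio of the largest to the
smallest distance, and the usual methods for passing from aspect ratio to
cardinality do not seem to apply to them~\cite{ANN18}.

We remove this obstacle for finite groups with bi-invariant metrics, a class
that includes all invariant metrics on finite abelian groups. It is a natural
test case. It contains the discrete tori that witness the lower bound of Mendel
and Naor, and it contains spaces that need distortion $\Omega(\log n)$ in Hilbert
space and in $L_1$~\cite{KN06,NR09}. Our results are as follows (see also
Table~\ref{tab:bounds}).
\begin{itemize}
\item For $2/q<\theta<1$ there is a \emph{Banach space of cotype~$q$} into which
  every group of order~$n$ with a bi-invariant metric embeds with distortion
  $O((\log n)^\theta)$ (Theorem~\ref{thm:homog}). The same bound holds for the
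  orbit spaces of these groups under isometries (Corollary~\ref{cor:orbit}).
\item Every bi-invariant metric on a group of order~$n$ is within distortion
  $O((\log n)^{5/q})$ of a bi-invariant metric that satisfies an
  \emph{exponent-$q$ version of nonnegative curvature}, and hence a Markov type
  inequality (Theorem~\ref{thm:renorm}).
\item Consequently, on bi-invariant metrics the Mendel--Naor dichotomy admits
  \emph{no exponent independent of the host}, even if only Banach spaces are
  allowed as hosts (Corollary~\ref{cor:dichotomy}).
\end{itemize}
This falls short of the full problem, in which the embedded space is arbitrary.
Our embedding criterion (Theorem~\ref{thm:criterion}) does apply to every finite
metric space, but we obtain sublogarithmic bounds from it only under additional
hypotheses.

The first result replaces each point by a probability measure spread around it.
We compare these measures in a norm that interpolates between the Kantorovich
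norm and total variation. Total variation is responsible both for finite cotype
and for the logarithmic loss, and interpolation lets us pay that loss with an
arbitrarily small exponent. The second result rests on a different idea: the
short elements of the group are described, up to a controlled error, by a normed
space of dimension $O(\log n)$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
Hosts & Lower bound, every host & Upper bound, some host\\\hline
Hilbert space, $L_1$ & $\log n$ \cite{KN06,NR09} & $\log n$ \cite{Bou85}\\
Banach, cotype $q$ & $(\log n/\log\log n)^{1/q}$ \cite{MN08}
  & $(\log n)^{2/q+\varepsilon}$ (Theorem~\ref{thm:homog})\\
satisfying \eqref{eq:star} & $(\log n)^{1/q}$
  & $(\log n)^{5/q}$ (Theorem~\ref{thm:renorm})
\end{tabular}
\smallskip
\caption{Worst-case distortion of groups of order at most $n$ with bi-invariant
metrics, up to factors independent of~$n$.}
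\label{tab:bounds}
\end{table}

\paragraph*{Related Work}
The qualitative dichotomy goes back to Matou\v{s}ek~\cite{Mat92}. The lower bound
$\Omega(\log n)$, with arbitrary $n$-point spaces as witnesses, is known for
$L_p$~\cite{Mat97}, for Banach lattices of finite cotype, and for $K$-convex
spaces; see~\cite{MN11} and the references there. Andoni, Naor and
Neiman~\cite{ANN18} embed snowflakes of all finite metrics into Wasserstein
spaces over~$\R^3$, and ask whether the resulting dependence on the aspect ratio
can be replaced by a dependence on $\log n$. Theorem~\ref{thm:renorm} is a result
of this kind for bi-invariant metrics, but with an abstract host and a larger
exponent, so it does not answer their question.

The closest work to Section~\ref{sec:norms} is the recent
preprint~\cite{Univ26}. It establishes uniform cotype estimates for
Lipschitz-free spaces over snowflakes, and obtains a coarsely universal Banach
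space of finite cotype. Theorem~\ref{thm:cotype} is a variant of that phenomenon,
for which we claim no priority; we include a proof because we need the explicit
condition $\theta q>2$. Averaging over balls is a standard device in Lipschitz
extension~\cite{JLS86,LN05}, and summing volume ratios over scales is familiar
from measured descent~\cite{KLMN05}. Section~\ref{sec:renorm} uses interpolation
with Hilbert space in the manner of Pisier~\cite{Pis79}, dissociated sets from
additive combinatorics~\cite{TV06}, and a theorem of Nikolov and
Segal~\cite{NS12}.

\section{Preliminaries}

We fix notation for embeddings, for the two obstructions to universality that we
use, and for invariant metrics. All normed spaces are real unless stated
otherwise, and finite metric spaces have at least two points. Proofs are
collected in the appendix.

\subsection{Distortion and Universality}

A map $f\colon(M,d)\to(X,\rho)$ has \term{distortion} at most~$D$ if there is
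$s>0$ such that
\[
  s\,d(x,y)\le\rho(f(x),f(y))\le Ds\,d(x,y)\qquad(x,y\in M).
\]
We write $c_X(M)$ for the infimum of such~$D$ over all maps~$f$. The space~$X$
is \term{universal} if $c_X(M)=1$ for every finite~$M$.

\begin{theorem}[\cite{MN08}]\label{thm:MN}
If $X$ is not universal, then there are $\alpha,c>0$ such that for every
$n\ge2$ some metric space $M$ with at most $n$ points has
$c_X(M)\ge c(\log n)^\alpha$.
\end{theorem}

\subsection{Cotype and Markov Type}

A Banach space has \term{cotype}~$q\in[2,\infty)$ with constant~$C$ if
\[
  \sum_{i=1}^m\|x_i\|^q\le C^q\,\E\Bigl\|\sum_{i=1}^m\varepsilon_ix_i\Bigr\|^q
\]
for all vectors $x_1,\dots,x_m$, where the $\varepsilon_i$ are independent
uniform signs. This inequality passes to $\ell_q$-sums with the same constant.

\begin{defn}
Let $q\ge2$. A pseudometric $\rho$ satisfies the \term{star inequality} with
exponent~$q$ if for every point~$o$ and all independent, identically
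distributed, finitely supported random points $Y,Y'$,
\begin{equation}\tag{$S_q$}\label{eq:star}
  \E\,\rho(Y,Y')^q\le2^{q-1}\,\E\,\rho(o,Y)^q .
\end{equation}
\end{defn}
With $2^q$ in place of $2^{q-1}$, the inequality would hold in every metric
space. For $q=2$, it is the inequality that characterizes nonnegative Alexandrov
curvature among geodesic spaces~\cite{LS97,Stu99}. It passes to $\ell_q$-sums.
As in the quadratic case~\cite{OP09}, it yields a form of Ball's Markov
type~\cite{Bal92}.

\begin{proposition}\label{prop:markov}
Let $(X,\rho)$ satisfy \eqref{eq:star}, let $(Z_t)$ be a stationary reversible
Markov chain on a finite set, and let $f$ map that set to~$X$. Then for all
$t\ge1$,
\[
  \E\,\rho(f(Z_0),f(Z_t))^q\le4^q\,t^{q-1}\,\E\,\rho(f(Z_0),f(Z_1))^q .
\]
\end{proposition}

\subsection{Invariant Metrics}

A metric~$d$ on a group~$G$ is \term{bi-invariant} if all left and right
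multiplications are isometries. Then $d(x,y)=|x^{-1}y|$, where the \term{length}
$|g|=d(1,g)$ is symmetric, subadditive and invariant under conjugation. We write
$\Dbi_n(X)$ for the supremum of $c_X(G,d)$ over all groups $G$ of order at
most~$n$ and all bi-invariant metrics~$d$ on~$G$.

\begin{example}\label{ex:groups}
\begin{enumerate}
\item Every weighted Cayley graph of a finite abelian group carries a
  bi-invariant metric. This includes the tori $\Z_l^m$ with the $\ell_\infty$
  metric, from which Theorem~\ref{thm:MN} is derived.
\item The Hamming metric on a permutation group and the rank metric on a finite
  linear group are bi-invariant.
\item If $C\subseteq\Z_2^m$ is the dual of a linear code of constant rate and
  constant relative distance, then the quotient $\Z_2^m/C$ of the Hamming cube
  needs distortion $\Omega(m)$ in~$L_1$~\cite{KN06}.
\item\label{it:mixed} With $C$ as above, viewed as a set of $0/1$-vectors, let
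  $G=\Z^m/\,l\,(C+2\Z^m)$ with the quotient of the $\ell_1$ metric, and take
  $l=2^{\lceil\log m\rceil^2}$. The subgroup of multiples of~$l$ is a rescaled
  copy of $\Z_2^m/C$. So for $n=|G|$, the $L_1$-distortion of $G$ is
  $\Omega(\log n/(\log\log n)^2)$. Its aspect ratio exceeds every power of
  $\log n$, so snowflake bounds do not help either.
\end{enumerate}
\end{example}

A finite metric space $M$ is \term{homogeneous} if its isometry group acts
transitively. Its \term{displacement constant} $\lambda(M)$ is then the least
$\lambda$ such that for all $x,y\in M$ there is an isometry~$\gamma$ with
\[
  \gamma x=y\qquad\text{and}\qquad
  d(z,\gamma z)\le\lambda\,d(x,y)\quad\text{for all }z\in M .
\]
A group with a bi-invariant metric has $\lambda=1$: take $\gamma z=zx^{-1}y$.

The set of \term{scales} of a finite metric space~$M$ is
\[
  J(M)=\{j\in\Z\mid 2^{j+2}\le d(x,y)<2^{j+3}\text{ for some }x,y\in M\}.
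\]

\begin{lemma}\label{lem:scales}
A homogeneous space with $n$ points has at most $4\log_2n$ scales.
\end{lemma}

\section{Kantorovich Norms}\label{sec:norms}

Let $(M,d)$ be a finite metric space and let $\nu$ be a signed measure on~$M$ of
total mass zero. We write $\langle\varphi,\nu\rangle$ for the integral of
$\varphi\colon M\to\R$, and $\|\nu\|_1=\sum_x|\nu(x)|$. For $0<t\le\infty$, the
\term{truncated Kantorovich norm} is
\[
  K_t(\nu)=\sup\{\langle\varphi,\nu\rangle\mid
     \Lip(\varphi)\le1,\ \|\varphi\|_\infty\le t\}.
\]
Thus $K_\infty$ is the usual transportation norm, $K_t$ is nondecreasing in~$t$,
and
\begin{equation}\label{eq:K}
  K_t(\nu)\le\min\{K_\infty(\nu),\,t\|\nu\|_1\}.
\end{equation}
In this section and the next, we fix $q>2$ and $\theta$ with $2/q<\theta<1$. The
notation $\lesssim$ hides constants that depend only on $\theta$ and~$q$.

\begin{defn}
The space $\mathcal K(M)$ consists of the signed measures on $M$ of total mass
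zero, with the norm
\[
  \|\nu\|_{\mathcal K}
  =\Bigl(\int_0^\infty\bigl(t^{-\theta}K_t(\nu)\bigr)^q\,\frac{dt}{t}\Bigr)^{1/q}.
\]
The Banach space $X_{\theta,q}$ is the $\ell_q$-sum of countably many copies of
each $\mathcal K(M)$, where $M$ ranges over the finite metric spaces up to
isometry.
\end{defn}

This is a real interpolation norm between transportation and total variation.
Accordingly, it obeys the following estimates.

\begin{lemma}\label{lem:interp}
For every $\nu\in\mathcal K(M)$ and every $t>0$,
\[
  t^{-\theta}K_t(\nu)\lesssim\|\nu\|_{\mathcal K}
  \lesssim K_\infty(\nu)^{1-\theta}\,\|\nu\|_1^{\theta}.
\]
\end{lemma}

The norms $K_\infty$ have no common finite cotype, since $x\mapsto\delta_x$ is an
isometry for them. What rescues the interpolated norm is that an average of~$m$
test functions with random signs is typically smaller than the functions
themselves by a factor~$\sqrt m$. This lets us test at a lower truncation level.

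\begin{lemma}\label{lem:sine}
For all $t>0$ and all $\nu_1,\dots,\nu_m\in\mathcal K(M)$,
\[
  \frac1m\sum_{i=1}^mK_t(\nu_i)
  \le4\,\E\,K_{t/\sqrt m}\Bigl(\sum_{i=1}^m\varepsilon_i\nu_i\Bigr).
\]
\end{lemma}

Integrating over the truncation level gives the following.

\begin{theorem}\label{thm:cotype}
The space $X_{\theta,q}$ has cotype~$q$, with constant at most
\[
  4\Bigl(\sum_{j\ge1}j^{-\theta q/2}\Bigr)^{1/q}.
\]
\end{theorem}

\section{Embeddings Induced by Smoothings}

Mapping each point to its Dirac measure gives a poor embedding into
$\mathcal K(M)$, because nearby Dirac measures are far apart in total variation.
We therefore spread the measures out, by an amount adapted to the scale that we
want to preserve. We write $B(x,r)$ for the closed ball.

\begin{defn}
An \term{$r$-smoothing} of $M$ is a family $(\mu_x)_{x\in M}$ of probability
measures on~$M$ with $\mu_x(B(x,r))=1$. It has \term{class} $(w,v)$ if for all
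$x,y\in M$,
\[
  K_\infty(\mu_x-\mu_y)\le w\,d(x,y)
  \qquad\text{and}\qquad
  \|\mu_x-\mu_y\|_1\le v\,\frac{d(x,y)}{r}.
\]
\end{defn}

\begin{theorem}\label{thm:criterion}
Let $M$ be a finite metric space that has a $2^j$-smoothing of class
$(w_j,v_j)$ for every $j\in J(M)$. Then
\[
  c_{X_{\theta,q}}(M)\lesssim
  \Bigl(\sum_{j\in J(M)}\bigl(w_j^{1-\theta}v_j^{\theta}\bigr)^q\Bigr)^{1/q}.
\]
\end{theorem}

The two parameters play very different roles when $\theta$ is small. The
transportation cost $w_j$ is paid almost in full, while a variation cost $v_j$
that is polynomial in $\log n$ is nearly free.

\begin{example}
If $\delta$ is the smallest nonzero distance in~$M$, then the Dirac measures
form an $r$-smoothing of class $(1,2r/\delta)$. Summing a geometric series, we
get $c_{X_{\theta,q}}(M)\lesssim\Phi^\theta$, where $\Phi$ is the aspect ratio.
This is the bound that one expects from a snowflake embedding.
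\end{example}

\subsection{Homogeneous Spaces}

In a homogeneous space, the number $N(r)=|B(x,r)|$ does not depend on~$x$. The
\term{radial $r$-smoothing} assigns to~$x$ the law of the following random point:
choose $s$ uniformly in $[r/2,r]$, and then choose a uniform point of $B(x,s)$.
Its variation cost is governed by volume growth. Its transportation cost is not,
because an isometry moves the whole measure at once.

\begin{proposition}\label{prop:radial}
The radial $r$-smoothing of a homogeneous space $M$ has class
\[
  \Bigl(\lambda(M),\ 8+4\ln\frac{N(r)}{N(r/4)}\Bigr).
\]
\end{proposition}

The logarithms telescope over the scales, which gives our first main result.

\begin{theorem}\label{thm:homog}
Every homogeneous metric space $M$ with $n$ points satisfies
\[
  c_{X_{\theta,q}}(M)\lesssim\lambda(M)^{1-\theta}(\log n)^\theta .
\]
In particular, $\Dbi_n(X_{\theta,q})\lesssim(\log n)^\theta$.
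\end{theorem}

\subsection{Orbit Spaces}

Given a group $I$ of isometries of $M$, the \term{orbit space} $M/I$ carries the
metric $d(Ix,Iy)=\min_{\gamma\in I}d(x,\gamma y)$. It need not be homogeneous.
Radial smoothings are equivariant, however, and so they descend to it.

\begin{corollary}\label{cor:orbit}
If $M$ is homogeneous with $n$ points and $I$ is a group of isometries of~$M$
with at least two orbits, then
$c_{X_{\theta,q}}(M/I)\lesssim\lambda(M)^{1-\theta}(\log n)^\theta$.
\end{corollary}

This covers, for instance, the coset spaces, the double coset spaces and the
space of conjugacy classes of a group of order~$n$ with a bi-invariant metric.

\section{Invariant Renormings}\label{sec:renorm}

We next replace cotype by the star inequality, and now keep the group itself as
the underlying set. Throughout this section, $G$ is a group of order $n\ge2$
with a bi-invariant metric, $k=\lceil\log_2n\rceil$, and $q\ge2$.

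There are two basic sources of metrics satisfying~\eqref{eq:star}. One is the
snowflake $d^{1-1/q}$ of an arbitrary metric, which approximates $d$ well over a
short range of scales. The other is a low-dimensional normed space, after a mild
change of norm.

\begin{lemma}\label{lem:norm}
Let $(V,\|\cdot\|)$ be a normed space of dimension at most~$k$ on which $G$ acts
by linear isometries. Then $V$ has a $G$-invariant norm $\|\cdot\|_*$ that
satisfies \eqref{eq:star} and $\|v\|\le\|v\|_*\le k^{1/q}\|v\|$.
\end{lemma}

We use snowflakes for the elements of $G$ that are not too short, and a normed
space for all the others. To construct that space we must control commutators,
for which we rely on the following result.

\begin{theorem}[\cite{NS12}]\label{thm:NS}
There is an absolute constant $C_0$ with the following property. If $H$ is a
finite group with a symmetric generating set $\{y_1,\dots,y_m\}$, then every
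element of $[H,H]$ is a product of at most $C_0m^4$ commutators $[h,y_i]$ with
$h\in H$.
\end{theorem}

This theorem depends on the classification of finite simple groups. It is not
needed for abelian groups, nor anywhere in the previous sections, and all that
matters below is that the bound is polynomial in~$m$. We let $G$ act on itself
by conjugation.

\begin{proposition}\label{prop:linear}
There is an absolute constant $C_1\ge1$ such that for every $r>0$ there are a
normed space $V$ of dimension at most~$k$, an action of $G$ on $V$ by linear
isometries, and a $G$-invariant subgroup $\Gamma\le V\times G$ with the
following properties.
\begin{enumerate}
\item\label{it:up} If $|s|\le r$, then $(v,s)\in\Gamma$ for some $v$ with
  $\|v\|\le|s|$.
\item\label{it:low} If $(v,a)\in\Gamma$, then $|a|\le\|v\|+C_1k^4r$.
\end{enumerate}
\end{proposition}

The first clause has no additive error, so it applies to arbitrarily short
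elements. This is what removes the dependence on the aspect ratio. Combining the
two descriptions at every scale gives our second main result.

\begin{theorem}\label{thm:renorm}
There is a bi-invariant metric $\rho$ on $G$ that satisfies \eqref{eq:star} and
\[
  \tfrac18\,d\le\rho\le\bigl(8C_1k^5\bigr)^{1/q}\,d .
\]
\end{theorem}

\begin{corollary}\label{cor:starhost}
For every $q\ge2$ there is a metric space $Y_q$ that satisfies \eqref{eq:star}
and has $\Dbi_n(Y_q)=O((\log n)^{5/q})$.
\end{corollary}

\section{Sharpness of the Dichotomy}

It remains to compare these embeddings with lower bounds. The first bound below
is a direct consequence of the metric cotype inequality~\cite{MN08}, and the
second is the usual Markov type argument.

\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item If $X$ is a Banach space of cotype $q$, then
  \[\Dbi_n(X)=\Omega\bigl((\log n/\log\log n)^{1/q}\bigr).\]
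\item If $X$ satisfies \eqref{eq:star}, then
  $\Dbi_n(X)=\Omega((\log n)^{1/q})$.
\end{enumerate}
Both bounds are witnessed by abelian groups.
\end{proposition}

Hence the hosts $X_{\theta,q}$ and $Y_q$ are not universal, and for both kinds of
host the best exponent on bi-invariant metrics has order~$1/q$.

\begin{corollary}\label{cor:dichotomy}
For every $\varepsilon>0$ there is a non-universal Banach space~$X$ such that
$\Dbi_n(X)$ tends to infinity and $\Dbi_n(X)=O((\log n)^\varepsilon)$.
\end{corollary}

\begin{remark}
The obstruction extends to subspaces of much larger groups. Suppose that an
$n$-point space~$M$ embeds with distortion~$D$ into an orbit space of a group of
order at most $\exp((\log n)^b)$ with a bi-invariant metric. Then
Corollary~\ref{cor:orbit} gives
$c_{X_{\theta,q}}(M)\lesssim D(\log n)^{b\theta}$. So spaces that admit such
embeddings with $b$ fixed and $D=(\log n)^{o(1)}$ cannot witness an exponent in
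Theorem~\ref{thm:MN} that is independent of the host.
\end{remark}

\section{Conclusions and Future Work}

We have shown that the Mendel--Naor dichotomy cannot be improved on the class of
finite groups with bi-invariant metrics, which contains its original witnesses.
The worst-case distortion of these groups into a non-universal host can grow
more slowly than any given power of $\log n$. The host may be taken to be a
Banach space of finite cotype, or a metric space satisfying a Markov type
inequality. For Banach spaces of cotype~$q$, the optimal exponent lies between
$1/q$ and $2/q$, and we leave its exact value open.

For arbitrary finite metric spaces we do not resolve the dichotomy problem. Our
first argument uses invariance to move a smoothed point at a cost proportional
to the distance moved. Without invariance, the general constructions
of~\cite{LN05} have a transportation cost close to $\log n$, and
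Theorem~\ref{thm:criterion} gains nothing from them. A natural next case is that
of left-invariant metrics, where conjugation can stretch short elements.

\clearpage
\appendix
\section{Appendix: Omitted Proofs and Details}

\subsection{Proof of Proposition~\ref{prop:markov}}

Let $e(t)$ be the $L_q$-norm of $\rho(f(Z_0),f(Z_t))$. By reversibility, $Z_0$
and $Z_{2t}$ are independent and identically distributed given~$Z_t$. Applying
\eqref{eq:star} with $o=f(Z_t)$ and averaging gives $e(2t)\le2^{1-1/q}e(t)$.
Hence $e(2^j)\le2^{j(1-1/q)}e(1)$. The function $e$ is subadditive by
stationarity, so the binary expansion of $t$ yields
\[
  e(t)\le\sum_{j\ge0,\ 2^j\le t}2^{j(1-1/q)}e(1)
  \le\frac{t^{1-1/q}}{1-2^{-1/2}}\,e(1)\le4\,t^{1-1/q}e(1).
\]
\qed

\subsection{Proof of Lemma~\ref{lem:scales}}

Let $N(r)$ be the number of points in a closed ball of radius~$r$. Let
$j\in J(M)$ be witnessed by $x,y$. The balls $B(x,2^j)$ and $B(y,2^j)$ are
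disjoint and lie in $B(x,2^{j+4})$, so $N(2^{j+4})\ge2N(2^j)$. Since $N$
increases from $1$ to~$n$,
\[
  |J(M)|\le\sum_{j\in\Z}\log_2\frac{N(2^{j+4})}{N(2^j)}=4\log_2n .
\]
\qed

\subsection{Proof of Lemma~\ref{lem:interp}}

Since $K_s(\nu)\ge K_t(\nu)$ for $s\ge t$, we have
\[
  \|\nu\|_{\mathcal K}^q\ge K_t(\nu)^q\int_t^\infty s^{-\theta q}\,\frac{ds}{s}
  =\frac{(t^{-\theta}K_t(\nu))^q}{\theta q}.
\]
For the upper bound, let $\nu\ne0$ and split the integral at
$t_0=K_\infty(\nu)/\|\nu\|_1$. By~\eqref{eq:K},
\begin{align*}
  \|\nu\|_{\mathcal K}^q
  &\le\frac{\|\nu\|_1^q\,t_0^{(1-\theta)q}}{(1-\theta)q}
     +\frac{K_\infty(\nu)^q\,t_0^{-\theta q}}{\theta q}
   =\frac{\bigl(K_\infty(\nu)^{1-\theta}\|\nu\|_1^\theta\bigr)^q}
         {\theta(1-\theta)q}.
\end{align*}
\qed

\subsection{Proof of Lemma~\ref{lem:sine}}

The argument is a form of the classical Riesz product construction. Choose
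$1$-Lipschitz functions $\varphi_i$ with $\|\varphi_i\|_\infty\le t$ and
$\langle\varphi_i,\nu_i\rangle=K_t(\nu_i)$. Put
\[
  s=2t\sqrt m,\qquad a_i=\varphi_i/s,\qquad
  \Phi_\varepsilon=\frac sm\,\sin\Bigl(\sum_{j=1}^m\varepsilon_ja_j\Bigr).
\]
Then $\Lip(\Phi_\varepsilon)\le1$ and
$\|\Phi_\varepsilon\|_\infty\le2t/\sqrt m$. So $\Phi_\varepsilon/2$ is an
admissible test function for $K_{t/\sqrt m}$, and
\begin{equation}\label{eq:sine1}
  \E\Bigl\langle\Phi_\varepsilon,\sum_i\varepsilon_i\nu_i\Bigr\rangle
  \le2\,\E\,K_{t/\sqrt m}\Bigl(\sum_i\varepsilon_i\nu_i\Bigr).
\end{equation}
Taking imaginary parts in the product formula for
$\E[\varepsilon_i\exp(\sqrt{-1}\sum_j\varepsilon_ja_j)]$ gives
\[
  \E[\varepsilon_i\Phi_\varepsilon]=\frac{\psi_i}{m},
  \qquad\text{where}\qquad
  \psi_i=s\,\sin(a_i)\prod_{j\ne i}\cos(a_j).
\]
Thus the left side of \eqref{eq:sine1} equals
$\frac1m\sum_i\langle\psi_i,\nu_i\rangle$.

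We now compare $\psi_i$ with $\varphi_i$. Let $\beta=1/(2\sqrt m)$, so that
$a=(a_1,\dots,a_m)$ takes values in the cube $[-\beta,\beta]^m$. On this cube,
the function
\[
  F_i(u)=\sin(u_i)\prod_{j\ne i}\cos(u_j)-u_i
\]
satisfies
\[
  |\partial_iF_i|=1-\prod_j\cos(u_j)\le\frac{m\beta^2}{2}=\frac18,
  \qquad
  |\partial_jF_i|\le\beta^2=\frac1{4m}\quad(j\ne i).
\]
Hence $F_i$ is $\frac38$-Lipschitz for the supremum norm, and $F_i(0)=0$. It
follows that $\psi_i-\varphi_i=sF_i(a)$ is $\frac38$-Lipschitz and bounded by
$\frac38s\beta=\frac38t$. Therefore
\[
  \langle\psi_i,\nu_i\rangle\ge K_t(\nu_i)-\tfrac38K_t(\nu_i)
  =\tfrac58K_t(\nu_i).
\]
Together with \eqref{eq:sine1}, this proves the claim with constant
$16/5\le4$.
\qed

\subsection{Proof of Theorem~\ref{thm:cotype}}

It suffices to treat one summand $\mathcal K(M)$. Let
$\nu_1,\dots,\nu_m\in\mathcal K(M)$ and put
$g(s)=\E\,K_s(\sum_i\varepsilon_i\nu_i)$. By Jensen's inequality, omitting some
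of the $\nu_i$ from the sum does not increase this expectation.

Fix $t>0$ and $j\le m$. Apply Lemma~\ref{lem:sine} to the $j$ measures with the
largest values of $K_t$. It shows that the $j$-th largest of the numbers
$K_t(\nu_i)$ is at most $4g(t/\sqrt j)$. Hence
\[
  \sum_{i=1}^mK_t(\nu_i)^q\le4^q\sum_{j=1}^mg(t/\sqrt j)^q .
\]
We integrate against $t^{-\theta q}\,dt/t$, substitute $t=s\sqrt j$, and apply
Jensen's inequality once more:
\begin{align*}
  \sum_{i=1}^m\|\nu_i\|_{\mathcal K}^q
  &\le4^q\sum_{j=1}^mj^{-\theta q/2}
      \int_0^\infty\bigl(s^{-\theta}g(s)\bigr)^q\,\frac{ds}{s}\\
  &\le4^q\Bigl(\sum_{j\ge1}j^{-\theta q/2}\Bigr)\,
      \E\Bigl\|\sum_i\varepsilon_i\nu_i\Bigr\|_{\mathcal K}^q .
\end{align*}
The series converges because $\theta q>2$.
\qed

\subsection{Proof of Theorem~\ref{thm:criterion}}

Let $(\mu^j_x)$ be the given $2^j$-smoothing and fix $x_0\in M$. Define
\[
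  f_j(x)=2^{j\theta}(\mu^j_x-\mu^j_{x_0})\in\mathcal K(M),
  \qquad f=(f_j)_{j\in J(M)}\colon M\to X_{\theta,q}.
\]
Let $x\ne y$ and $\delta=d(x,y)$. By Lemma~\ref{lem:interp}, for every~$j$,
\[
  \|f_j(x)-f_j(y)\|_{\mathcal K}
  \lesssim2^{j\theta}(w_j\delta)^{1-\theta}(v_j\delta/2^j)^\theta
  =w_j^{1-\theta}v_j^\theta\,\delta .
\]
Summing $q$-th powers bounds the Lipschitz constant of~$f$ as required.

For the lower bound, choose $j\in J(M)$ such that $r=2^j$ satisfies
$4r\le\delta<8r$. The function $\varphi=\min\{d(x,\cdot),\delta\}$ is
$1$-Lipschitz and bounded by~$\delta$. It is at most $r$ on $B(x,r)$ and at
least $\delta-r$ on $B(y,r)$. Hence
\[
  K_\delta(\mu^j_y-\mu^j_x)\ge\delta-2r\ge\delta/2 .
\]
By Lemma~\ref{lem:interp} again,
$\|f_j(x)-f_j(y)\|_{\mathcal K}\gtrsim(r/\delta)^\theta\delta\gtrsim\delta$.
\qed

\subsection{Proof of Proposition~\ref{prop:radial}}

Let $(\mu_x)$ be the radial $r$-smoothing, let $x,y\in M$, and put
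$\delta=d(x,y)$. Every isometry $\gamma$ satisfies
$\mu_{\gamma x}=\gamma_*\mu_x$. Choose $\gamma$ with $\gamma x=y$ that moves
every point by at most $\lambda(M)\delta$. For $1$-Lipschitz~$\varphi$,
\[
  \langle\varphi,\mu_x-\mu_y\rangle
  =\int\bigl(\varphi(z)-\varphi(\gamma z)\bigr)\,d\mu_x(z)
  \le\lambda(M)\,\delta .
\]
This bounds the transportation cost.

If $\delta>r/4$, then $\|\mu_x-\mu_y\|_1\le2\le8\delta/r$. So assume
$\delta\le r/4$, and let $u_{x,s}$ be the uniform measure on $B(x,s)$. For
$s\ge r/2$, the balls $B(x,s)$ and $B(y,s)$ have the same size, and both contain
$B(x,s-\delta)$. Hence
\[
  \|u_{x,s}-u_{y,s}\|_1\le2\Bigl(1-\frac{N(s-\delta)}{N(s)}\Bigr)
  \le2\ln\frac{N(s)}{N(s-\delta)} .
\]
Averaging over $s\in[r/2,r]$ gives
\[
  \|\mu_x-\mu_y\|_1
  \le\frac4r\Bigl(\int_{r-\delta}^{r}\ln N(s)\,ds
      -\int_{r/2-\delta}^{r/2}\ln N(s)\,ds\Bigr)
  \le\frac{4\delta}{r}\ln\frac{N(r)}{N(r/4)} .
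\]
\qed

\subsection{Proof of Theorem~\ref{thm:homog} and Corollary~\ref{cor:orbit}}

By Proposition~\ref{prop:radial}, we can apply Theorem~\ref{thm:criterion} with
\[
  w_j=\lambda(M),\qquad v_j=8+4\ln\frac{N(2^j)}{N(2^{j-2})}.
\]
By Lemma~\ref{lem:scales} and telescoping,
\[
  \sum_{j\in J(M)}v_j\le32\log_2n+8\ln n\le40\log_2n .
\]
Since $\theta q\ge1$, we have
$(\sum_jv_j^{\theta q})^{1/q}\le(\sum_jv_j)^\theta$. This proves the theorem.

For the corollary, let $p\colon M\to M/I$ be the quotient map, which is
$1$-Lipschitz. Let $(\mu_x)$ be a radial $r$-smoothing of~$M$. By equivariance,
$p_*\mu_x$ depends only on the orbit of~$x$, so these measures form an
$r$-smoothing of $M/I$. Pushing forward along~$p$ increases neither $K_\infty$
nor $\|\cdot\|_1$, and any two orbits have representatives that realize their
distance. Hence the new smoothing has the same class as the old one, and
$J(M/I)\subseteq J(M)$. The same computation applies.
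\qed

\subsection{Proof of Lemma~\ref{lem:norm}}

We may assume $V\ne0$. The ellipsoid of maximal volume inside the unit ball is
unique, and hence $G$-invariant. By John's theorem, it defines a Euclidean norm
$\|\cdot\|_2$ with $\|v\|\le\|v\|_2\le\sqrt k\,\|v\|$. For $q=2$ we take this
norm, so assume $q>2$.

Extend each of the two norms to the complexification of~$V$ by the rule
\[
  \|u+\sqrt{-1}\,v\|^2=\frac1\pi\int_0^{2\pi}\|u\cos t+v\sin t\|^2\,dt .
\]
This gives complex normed spaces $V_0$ and $V_1$, of which $V_1$ is a Hilbert
space. Both norms are $G$-invariant and restrict to the given ones on~$V$, and
the inequalities between them persist. Put $\tau=2/q$, and let $\|\cdot\|_*$ be
the norm of the complex interpolation space $V_\tau=[V_0,V_1]_\tau$. It is
$G$-invariant, and for $v\in V$,
\[
  \|v\|\le\|v\|_*\le\|v\|^{1-\tau}\|v\|_2^{\tau}\le k^{1/q}\|v\| .
\]

Let $\Omega$ be a finite probability space. Consider the linear map that sends a
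function $Y$ on $\Omega$ to the function
$(\omega,\omega')\mapsto Y(\omega)-Y(\omega')$ on $\Omega\times\Omega$. Its norm
is at most $2$ between the spaces $L_\infty(V_0)$, and at most $\sqrt2$ between
the spaces $L_2(V_1)$. We have $[L_\infty(V_0),L_2(V_1)]_\tau=L_q(V_\tau)$
isometrically, and complex interpolation is exact \cite[Chapters~4
and~5]{BL76}. So the norm of the map between the spaces $L_q(V_\tau)$ is at most
\[
  2^{1-\tau}2^{\tau/2}=2^{1-1/q}.
\]
This is \eqref{eq:star} for $o=0$, and the general case follows by translation.
\qed

\subsection{Proof of Proposition~\ref{prop:linear}}

Let $S=\{s\in G\mid0<|s|\le r\}$. This set is symmetric and invariant under
conjugation, so it generates a normal subgroup~$H$. If $S$ is empty, we take
$V=0$ and $\Gamma$ trivial. Otherwise, write $A=H/[H,H]$ additively, and let
$\pi\colon\Z^S\to A$ send the basis vector $e_s$ to the class of~$s$.
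Conjugation makes $G$ act on $\R^S$ and on~$A$, and $\pi$ is equivariant.

\paragraph{The construction.}
Call $c\in\Z^S$ a \emph{short relation} if $\pi(c)=0$ and $\sum_s|c_s|\le k+1$.
Let $U\subseteq\R^S$ be the real span of the short relations. Put $V=\R^S/U$,
with the quotient of the norm $x\mapsto\sum_s|x_s|\,|s|$, and write $[x]$ for
the class of~$x$. Define
\[
  \Gamma=\{([c],a)\mid c\in\Z^S,\ a\in H,\ \pi(c)=a[H,H]\}.
\]
The group $G$ acts on $V$ by linear isometries, and $\Gamma$ is a $G$-invariant
subgroup of $V\times G$. Clause~\ref{it:up} holds with $v=[e_s]$ for $s\in S$,
and with $v=0$ for $s=1$.

\paragraph{The dimension.}
Below, $\|\cdot\|_1$ is the unweighted $\ell_1$-norm on $\R^S$. Let
$B\subseteq S$ be maximal such that the sums $\sum_{b\in B'}\pi(e_b)$, for
$B'\subseteq B$, are pairwise distinct. Then $2^{|B|}\le n$, so $|B|\le k$.

For $s\in S\setminus B$, two different subsets of $B\cup\{s\}$ have the same
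sum, and exactly one of them contains~$s$. Hence there is a vector
$Te_s\in\{0,\pm1\}^B$ with $\pi(Te_s)=\pi(e_s)$. Put $Te_b=e_b$ for $b\in B$, and
extend linearly to a map $T\colon\R^S\to\R^B\subseteq\R^S$. This map preserves
integer vectors, satisfies $\pi T=\pi$ on~$\Z^S$, and obeys
$\|Tx\|_1\le k\|x\|_1$. Each $e_s-Te_s$ is a short relation. So the classes
$[e_b]$ span~$V$, and $\dim V\le k$.

\paragraph{Rounding.}
Let $(v,a)\in\Gamma$ be witnessed by $c\in\Z^S$. The quotient norm of $v$ is the
value of a linear program with $\dim V$ equality constraints. It is therefore
attained at a vector $x\in c+U$ with at most $k$ nonzero coordinates. Round each
coordinate of $x$ towards zero to obtain $c'\in\Z^S$. Then
\[
  \sum_s|c'_s|\,|s|\le\|v\|\qquad\text{and}\qquad\|x-c'\|_1\le k .
\]
The space $T(U)\subseteq\R^B$ has a basis $w_1,\dots,w_m$ with $m\le k$ that
consists of images of short relations. Each $w_i$ is an integer vector with
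$\pi(w_i)=0$ and $\|w_i\|_1\le k(k+1)$. Since $c-x\in U$, there are reals $t_i$
such that
\[
  T(c-c')=T(x-c')+\sum_{i=1}^mt_iw_i .
\]
The integer vector $c''=T(c-c')-\sum_i\lfloor t_i\rfloor w_i$ then satisfies
\[
  \pi(c)=\pi(c')+\pi(c''),\qquad
  \|c''\|_1\le k^2+k^2(k+1)\le3k^3 .
\]
Put $a'=\prod_ss^{c'_s}$ and $a''=\prod_ss^{c''_s}$, in any order. Then
$a=a'a''z$ for some $z\in[H,H]$, where $|a'|\le\|v\|$ and $|a''|\le3k^3r$.

\paragraph{Commutators.}
Adjoining a new generator at least doubles the order of a subgroup. So $H$ has a
symmetric generating set contained in~$S$ with at most $2k$ elements. For
$y\in S$ and $h\in H$, bi-invariance gives $|[h,y]|\le2|y|\le2r$. By
Theorem~\ref{thm:NS}, $|z|\le32C_0k^4r$. This proves clause~\ref{it:low} with
$C_1=3+32C_0$.
\qed

\subsection{Proof of Theorem~\ref{thm:renorm} and Corollary~\ref{cor:starhost}}

Put $L=2C_1k^4$. We first treat a single scale.

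\begin{lemma}\label{lem:single}
For every $\Delta>0$ there is a function $\sigma\colon G\to[0,\infty)$ such that
\begin{enumerate}
\item $\sigma(x^{-1}y)$ is a bi-invariant pseudometric that satisfies
  \eqref{eq:star};
\item $\sigma(g)\le L^{1/q}|g|$ for all $g\in G$;
\item $\sigma(g)\ge\Delta/4$ whenever $|g|\ge\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:linear} with $r=\Delta/L$, and let $\|\cdot\|_*$ be
the norm on $V$ given by Lemma~\ref{lem:norm}. Define
\[
  \sigma(g)=\inf\bigl\{\bigl(\|v\|_*^q+\Delta|b|^{q-1}\bigr)^{1/q}
     \bigm| g=ab,\ (v,a)\in\Gamma,\ b\in G\bigr\}.
\]
Since $(0,1)\in\Gamma$, this is finite and $\sigma(1)=0$. It is invariant under
conjugation because all its ingredients are.

Let $g=ab$ and $g'=a'b'$ with $(v,a),(v',a')\in\Gamma$. Then
\[
  g^{-1}g'=\bigl(b^{-1}a^{-1}a'b\bigr)\bigl(b^{-1}b'\bigr),
  \qquad
  \bigl(b^{-1}\cdot(v'-v),\ b^{-1}a^{-1}a'b\bigr)\in\Gamma .
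\]
Consequently,
\begin{equation}\label{eq:diff}
  \sigma(g^{-1}g')^q\le\|v-v'\|_*^q+\Delta\,(|b|+|b'|)^{q-1}.
\end{equation}
Taking $g'=a'=b'=1$ and $v'=0$ shows that $\sigma(g^{-1})\le\sigma(g)$, so
$\sigma$ is symmetric. The function $t\mapsto t^{1-1/q}$ is subadditive. Hence
\eqref{eq:diff} and Minkowski's inequality give
$\sigma(g^{-1}g')\le\sigma(g)+\sigma(g')$. So $\sigma(x^{-1}y)$ is a
bi-invariant pseudometric.

To check \eqref{eq:star}, we may take $o=1$. Fix $\eta>0$, and choose for every
$g\in G$ a decomposition with
$\|v\|_*^q+\Delta|b|^{q-1}\le\sigma(g)^q+\eta$. If $g,g'$ are independent and
identically distributed, then so are $(v,b)$ and $(v',b')$. By
Lemma~\ref{lem:norm} and the convexity of $t\mapsto t^{q-1}$,
\[
  \E\|v-v'\|_*^q\le2^{q-1}\,\E\|v\|_*^q,
  \qquad
  \E(|b|+|b'|)^{q-1}\le2^{q-1}\,\E|b|^{q-1}.
\]
By \eqref{eq:diff}, $\E\,\sigma(g^{-1}g')^q\le2^{q-1}(\E\,\sigma(g)^q+\eta)$.
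Letting $\eta\to0$ proves the first claim.

If $|g|\le r$, take $a=g$, $b=1$ and $v$ as in
Proposition~\ref{prop:linear}(\ref{it:up}). Then
$\sigma(g)\le k^{1/q}|g|\le L^{1/q}|g|$. If $|g|>r$, take $(v,a)=(0,1)$ and
$b=g$. Then $\sigma(g)^q\le\Delta|g|^{q-1}\le L|g|^q$. This proves the second
claim.

Finally, let $|g|\ge\Delta$ and $g=ab$ with $(v,a)\in\Gamma$. By
Proposition~\ref{prop:linear}(\ref{it:low}),
\[
  \Delta\le|a|+|b|\le\|v\|_*+\Delta/2+|b| .
\]
So $\|v\|_*\ge\Delta/4$ or $|b|\ge\Delta/4$. In either case,
$\|v\|_*^q+\Delta|b|^{q-1}\ge(\Delta/4)^q$.
\qed
\end{proof}

For $j\in J(G)$, let $\sigma_j$ be given by Lemma~\ref{lem:single} with
$\Delta=2^{j+2}$, and put
\[
  \rho(x,y)=\Bigl(\sum_{j\in J(G)}\sigma_j(x^{-1}y)^q\Bigr)^{1/q}.
\]
This is a bi-invariant pseudometric that satisfies \eqref{eq:star}. By
Lemma~\ref{lem:scales},
\[
  \rho\le(4kL)^{1/q}d=(8C_1k^5)^{1/q}d .
\]
For $x\ne y$, choose $j$ with $2^{j+2}\le d(x,y)<2^{j+3}$. Then
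$\rho(x,y)\ge2^j\ge d(x,y)/8$. This proves the theorem.

For the corollary, let $Y_q$ be the $\ell_q$-sum of all pointed finite metric
spaces that satisfy \eqref{eq:star}, taken up to isometry. It satisfies
\eqref{eq:star}, and it contains each $(G,\rho)$ isometrically.
\qed

\subsection{Proof of Proposition~\ref{prop:lower} and Corollary~\ref{cor:dichotomy}}

Let $X$ be a Banach space of cotype~$q$. Mendel and Naor~\cite{MN08} prove that
there is a constant $C$ with the following property. For every $m$ there is an
even integer~$l$, bounded by a polynomial in~$m$, such that all
$f\colon\Z_l^m\to X$ satisfy
\[
  \sum_{i=1}^m\E\bigl\|f(x+\tfrac l2e_i)-f(x)\bigr\|^q
  \le C^ql^q\,\E\|f(x+\xi)-f(x)\|^q .
\]
Here $x\in\Z_l^m$ and $\xi\in\{-1,0,1\}^m$ are uniform and independent. If $f$
has distortion~$D$ for the $\ell_\infty$ metric, this gives
$m(l/2)^q\le C^ql^qD^q$, that is, $D\ge m^{1/q}/(2C)$. Since
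$\log(l^m)=O(m\log m)$, the first claim follows.

Now let $X$ satisfy \eqref{eq:star}, and let $f\colon\Z_2^m\to X$ have
distortion~$D$ for the Hamming metric, where $m\ge2$. Let $(Z_t)$ be the
stationary walk that flips a uniformly chosen coordinate at each step, and take
$t=\lfloor m/2\rfloor$. Then
\[
  \E\,d(Z_0,Z_t)=\frac m2\Bigl(1-\Bigl(1-\frac2m\Bigr)^t\Bigr)\ge\frac t2 .
\]
Proposition~\ref{prop:markov} gives $(t/2)^q\le4^qt^{q-1}D^q$, so
$D\ge t^{1/q}/8$. This proves the second claim.

For the corollary, we may assume $\varepsilon<1$. Take $\theta=\varepsilon$,
$q=3/\varepsilon$ and $X=X_{\theta,q}$. The upper bound is
Theorem~\ref{thm:homog}. By Theorem~\ref{thm:cotype} and the first claim,
$\Dbi_n(X)$ tends to infinity, so $X$ is not universal.
\qed

\end{document}
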